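# Positive density of finite Rosen fractions over cubic trace fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosen's problem asks which numbers have a finite $\lambda_q$-continued fraction, that is, which numbers are cusps of the Hecke group $G_q$. It is solved only when the invariant trace field has degree at most two. We treat the cubic cases $q=7,9,18$. A positive proportion of the candidates, ordered by height, are cusps. More generally, every orbit has positive density, and almost every point is equivalent to a point of almost bounded height, with a power saving.

## 1. Introduction

Let $\lambda=2\cos(\pi/q)$. Let $\Gamma=G_q\subset \mathrm{PSL}_2(\mathbb R)$ be generated by $S(x)=-1/x$ and $T(x)=x+\lambda$. Put
$$K=\mathbb Q(\lambda^2),\qquad \mathcal P=\lambda K\cup\{\infty\}.$$
The group $\Gamma$ preserves $\mathcal P$, and its cusps form the orbit $\Gamma\infty$. A real number has a finite Rosen fraction exactly when it is a cusp [Ro]. The same holds for the $\alpha$-Rosen fractions of Dajani, Kraaikamp and Steiner [DKS], because their algorithm decreases denominators within the discrete set of columns of elements of $\Gamma$.

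### Previous results

- If $[K:\mathbb Q]\le2$, every point of $\mathcal P$ is a cusp (Leutbecher [Le]; see also McMullen [Mc] and Panti [Pa]).
- If $[K:\mathbb Q]\ge3$, some point of $\mathcal P$ is not a cusp (Borho–Rosenberger, Wolfart and others; see Arnoux–Schmidt [AS]).
- For $q=7,9$, every point of $\mathcal P$ is conjectured to be a cusp or a hyperbolic fixed point [HMTY, Bou].
- Winsor [Wi] expects the same for $q=18$, and proved that $\mathcal P$ then contains infinitely many orbits. His paper describes the cusp problem in degree at least three as wide open.

To my knowledge, it was not known in any case of degree at least three that the cusps, or any other orbit, have positive density.

### New results

From now on $q\in\{7,9,18\}$. Then $K$ is a cyclic cubic field of class number one. Let $\mathcal O$ be its ring of integers. Extend the three embeddings of $K$ to $\mathbb Q(\lambda)$, and denote them by subscripts $1,2,3$, with $1$ the identity.

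For odd $q$, $\lambda$ is a unit of $\mathcal O$. For $q=18$, $\lambda^2$ is a prime of $\mathcal O$. Hence each $x\in\mathcal P$ is represented by a vector
$$\mathbf x\in(\lambda\mathcal O\times\mathcal O)\cup(\mathcal O\times\lambda\mathcal O)$$
with coprime coordinates. It is unique up to $\mathcal O^\times$, and $\Gamma$ preserves the set of these vectors. Using Euclidean norms, define
$$H(x)=\|\mathbf x_1\|\,\|\mathbf x_2\|\,\|\mathbf x_3\|.$$
This is comparable to the cube of the absolute Weil height. Write $E(B)=\{x\in E:H(x)\le B\}$. By Schanuel's theorem, $\#\mathcal P(B)\asymp B^2$.

**Theorem 1.** *Let $q\in\{7,9,18\}$.*

*(a) For every $\Gamma$-orbit $E\subset\mathcal P$ there is $c_E>0$ such that $\#E(B)\ge c_EB^2$ for all large $B$.*

*(b) There are $c,C>0$ such that, for all $B,B_0\ge1$,*
$$\#\{x\in\mathcal P(B):H(\gamma x)\ge B_0\text{ for all }\gamma\in\Gamma\}\le CB^2B_0^{-c}.$$

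*(c) Every orbit has a logarithmic density*
$$\lim_{B\to\infty}\ \sum_{x\in E(B)}H(x)^{-2}\Big/\sum_{x\in\mathcal P(B)}H(x)^{-2}.$$
*These densities are positive and sum to $1$.*

For each of these $q$, the set $\mathcal P$ contains hyperbolic fixed points [AS, Wi]. Such points have eventually periodic expansions [SS]. Part (a) therefore gives the following.

**Corollary 2.** *For $q=7,9,18$, a positive proportion of $\mathcal P$ has a finite Rosen fraction, and a positive proportion has an infinite, eventually periodic one.*

By the dictionary in [AS], this also concerns the unfolded regular $q$-gon. Among its directions with vanishing Sah–Arnoux–Fathi invariant, a positive proportion are periodic and a positive proportion are pseudo-Anosov.

Part (b) is an analogue of Tao's theorem on almost bounded Collatz orbits [T2]. The conjecture about *every* point of $\mathcal P$ remains open.

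### Method

In degree three the height need not decrease along an expansion, but for our $q$ it decreases on average (§2). The difficulty is to keep rational points equidistributed over unboundedly many scales.

We prove a spectral gap for the action on the two conjugate circles (§3), and deduce that a stationary measure there has an $L^p$ density (§4). An entropy argument shows that each orbit has full growth exponent (§5). Finally, the density defines a flux through each height level, which is conserved up to a power-saving error (§6).

Section 3 follows the method of Bourgain–Gamburd, as developed in [BdS, BISG]. The use of such gaps to smooth stationary measures goes back to Bourgain [Bo]. The entropy argument is modelled on Hochman's [Ho].

The positive constants $c,C$ may change from line to line.

## 2. Preliminaries

### Words

The group $\Gamma$ is the free product of $\langle S\rangle\cong\mathbb Z/2$ and $\langle TS\rangle\cong\mathbb Z/q$. Put $s_j=\sin(j\pi/q)/\sin(\pi/q)$. The elements
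$$(TS)^jS=\begin{pmatrix}s_j&s_{j+1}\\ s_{j-1}&s_j\end{pmatrix},\qquad 1\le j<q,$$
freely generate a monoid $\Gamma^+$, and $\Gamma=\{1,S\}\Gamma^+\{1,S\}$.

Let $\ell(\gamma)$ be the length of the $\Gamma^+$-part of $\gamma$. It is subadditive and comparable to word length. Each letter increases the sum of the matrix entries by at least $1$. So, in operator norm,
$$\ell(\gamma)\ll\|\gamma\|\le C^{\ell(\gamma)}.$$

### The conjugate actions

Give $\mathbb P^1=\mathbb P^1(\mathbb R)$ its rotation-invariant metric of length $1$. The derivative of $g\in\mathrm{PSL}_2(\mathbb R)$ is $g'(x)=\|\mathbf x\|^2/\|g\mathbf x\|^2$, and its maximum is $\|g\|^2$. Set
$$G=\mathrm{PSL}_2(\mathbb R)^2,\qquad X=\mathbb P^1\times\mathbb P^1,$$
with factors indexed by $2,3$. Embed $\Gamma$ in $G$ by $\gamma\mapsto(\gamma_2,\gamma_3)$.

For $g\in G$ write $|g|=\max(\|g_2\|,\|g_3\|)$. For $\gamma\in\Gamma$, the symbol $\|\gamma\|$ always means $\|\gamma_1\|$. Let $U_r$ be the $r$-ball about the identity for a left-invariant Riemannian metric on $G$.

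Let $g_*$ denote push-forward of densities on $X$. With $1/p+1/p'=1$,
$$\|g_*\|_{L^p\to L^p}\le(\|g_2\|\|g_3\|)^{2/p'}.\tag{1}$$
Let $\pi(g)f=(g_*1)^{1/2}f\circ g^{-1}$ be the associated unitary representation on $L^2(X)$.

We have $|\lambda_j|=2\cos(k_j\pi/q)$, where $(k_2,k_3)=(2,3),(2,4),(5,7)$ for $q=7,9,18$ respectively.

We recall the modular embedding of Cohen–Wolfart [CW]. Map the hyperbolic triangle $(i,\infty,e^{i\pi/q})$ conformally onto $(i,\infty,e^{ik_j\pi/q})$, and extend by Schwarz reflection. If $\lambda_j<0$, compose with $z\mapsto-\bar z$. This gives maps $f_j:\mathbb H\to\mathbb H$ with $f_j(i)=i$ and $f_j\circ\gamma=\gamma_j\circ f_j$. By Schwarz–Pick they strictly decrease distances. Hence
$$|\gamma|\le\|\gamma\|,\qquad\text{and}\qquad |\operatorname{tr}\gamma_j|<|\operatorname{tr}\gamma|\quad(j=2,3)\ \text{ if $\gamma$ is hyperbolic}.\tag{2}$$

**Lemma 3.** *For each compact $\Omega\subset G$ there is $c>0$ with the following property. Let $\gamma,\tilde\gamma\in\Gamma$ have norm at most $M$, and let $h\in G$. Suppose $h^{-1}\gamma h$ and $h^{-1}\tilde\gamma h$ lie in $\Omega$, within $cM^{-8}$ of one proper closed connected subgroup $G'$. Then $\gamma$ and $\tilde\gamma$ commute.*

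*Proof.* Put $w=\operatorname{tr}[\gamma,\tilde\gamma]\in\mathcal O$. Its conjugates are $O(M^4)$ by (2). Either $G'$ has solvable projection to some factor $j$, or it is the graph of an automorphism of $\mathrm{PSL}_2(\mathbb R)$.

In the first case $w_j-2=O(cM^{-8})$. Taking the field norm gives $w=2$ when $c$ is small.

In the second case, the same argument applied to $w_2-w_3\in\mathcal O$ gives $w_2=w_3$. Thus $w\in\mathbb Z$, since $K$ is cubic. Likewise $\operatorname{tr}^2\gamma\in\mathbb Z$. By (2), neither $\gamma$ nor $[\gamma,\tilde\gamma]$ is hyperbolic. A commutator with a non-hyperbolic element of $\mathrm{SL}_2(\mathbb R)$ has trace at least $2$. So again $w=2$.

The two elements therefore share a fixed point in $\mathbb P^1(\mathbb C)$. Point stabilizers in a Fuchsian group are cyclic. ∎

### A random walk

We use the Furstenberg–Lyons–Sullivan discretization of Brownian motion on a torsion-free subgroup of finite index in $\Gamma$. It gives a random walk whose support generates that subgroup. Its positions, applied to $i$, lie within bounded distance of a Brownian path from $i$ sampled at times tending to infinity. Its step has a finite exponential moment in hyperbolic distance, by Deroin–Dujardin [DD].

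The hitting measure of this walk is Lebesgue measure, which is therefore stationary. Let $\mu$ be the average of $\delta_{\mathrm{id}}$ and the law of the inverse step, and let $\mu^n$ be its convolution powers. Then, for some $\kappa_0>0$,
$$\sum_\gamma\mu(\gamma)\|\gamma\|^{\kappa_0}<\infty,\qquad \sum_\gamma\mu^n(\gamma)\gamma_1'(x)=1\ \text{ a.e.},\qquad \mu^n(\gamma)\le\|\gamma\|^{-2}.\tag{3}$$
The last statement follows from the middle one.

Let $\chi_j>0$ be the almost sure limit of $\frac2n\log\|\gamma_j\|$ along the $\mu$-walk. Each conjugate walk is strongly irreducible and proximal. The large deviation theorem for random matrix products [BQ] gives:

**(LD)** Given $\varepsilon>0$, the numbers $2\log\|\gamma_j\|$, $-\log\gamma_j'(x)$ and $-\log(\gamma_j^{-1})'(x)$ are within $\varepsilon n$ of $n\chi_j$, outside a set of $\mu^n$-measure $O(e^{-cn})$. The bound is uniform in $x\in\mathbb P^1$.

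The image under $f_j$ of a Brownian path $(b_t)$ is Brownian motion run with the clock $\int_0^t\|df_j(b_s)\|^2ds$. Brownian motion has constant linear escape rate. By the ergodic theorem, $\chi_j/\chi_1$ is therefore the mean of $\|df_j\|^2$ over $\Gamma\backslash\mathbb H$. This mean is the ratio of the two triangle areas, $(q-2k_j)/(q-2)$, in agreement with Bouw–Möller [BM].

Thus $(\chi_2+\chi_3)/\chi_1=\frac45,\frac67,\frac34$ in our three cases, and
$$v:=\chi_1-\chi_2-\chi_3>0.$$
In the remaining cubic case, $q=14$, one finds $v=0$, and our proof does not apply.

### Boxes

Let $\mathbf a\in G$ have components $\operatorname{diag}(e^{\chi_j/2},e^{-\chi_j/2})$. For $y\in X$, let $k_y$ be the rotation taking $(\infty,\infty)$ to $y$, and put $g_{y,m}=k_y\mathbf a^m$. The map $b\mapsto\mathbf a^{-m}b\mathbf a^m$ does not increase the norm of an upper triangular $b$. Taking $b=k_{hy}^{-1}hg_{y,n}$ gives
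$$|\tilde hh\,g_{y,m+n}|\le|\tilde h\,g_{hy,m}|\;|h\,g_{y,n}|\qquad(h,\tilde h\in G).\tag{4}$$

Let $\mathcal D_m$ be nested dyadic partitions of $X$ into congruent boxes with sides $\asymp e^{-m\chi_2}$ and $\asymp e^{-m\chi_3}$. We write $|Q|$ for area. For $Q\in\mathcal D_m$ with centre $y$, put $g_Q=g_{y,m}$.

The Jacobian of $g_Q^{-1}$ is $\asymp|Q|^{-1}$ on $Q$. If $z$ lies in the box $Q$ enlarged by a factor $r\ge1$, then $|g_Q^{-1}g_{z,m}|\ll r$.

## 3. A uniform spectral gap

Let $\|\cdot\|_{\rm ess}$ denote the distance to the compact operators on $L^2(X)$.

**Proposition 4.** *For each $a>0$ there is $c>0$ such that the following holds for all large $N$. Let $\theta$ be a measure on $\Gamma$ of mass at most $1$, with all atoms at most $N^{-a}$. Let $g,h\in G$, and suppose that*
$$\|\gamma\|\le N,\qquad \ell(\gamma)\le N^c,\qquad|g\gamma h|\le N^c$$
*on the support of $\theta$. Then $\big\|\sum_\gamma\theta(\gamma)(g\gamma h)_*\big\|_{\rm ess}\le N^{-c}$.*

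We use the following theorem, in which $\mathcal N(A,r)$ is the covering number by $r$-balls.

**Product theorem** (He–de Saxcé [HdS, Theorem 1.2]). *There is a neighbourhood $U$ of $1$ in $G$ such that for each $\kappa>0$ there is $\varepsilon_0>0$ with the following property for small $\delta$. Suppose $A\subset U$ satisfies:*

- *$\mathcal N(A,\delta)\le\delta^{-6+\kappa}$;*
- *$A$ and its projections to both factors have $r$-covering numbers at least $\delta^{\varepsilon_0}r^{-\kappa}$ for all $r\ge\delta$;*
- *$A$ is not contained in the $\delta^{\varepsilon_0}$-neighbourhood of a proper closed connected subgroup.*

*Then $\mathcal N(AAA,\delta)\ge\delta^{-\varepsilon_0}\mathcal N(A,\delta)$.*

For dyadic $R\geq1$, let $\Pi_R$ project $L^2(X)$ onto the Fourier modes with $R\le\max(|n_2|,|n_3|)<2R$. Write $\check\xi$ for the image of a measure $\xi$ under inversion.

**Lemma 5.** *For each $\kappa>0$ there are $\varepsilon,r_0,c_1>0$ with the following property. Let $R$ be large and $\delta=R^{-2}$. Let $\xi$ have mass at most $1$ and support in a ball $uU_{r_0}$. Suppose $\xi_0=\check\xi*\xi$ satisfies*
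$$\xi_0(gG'U_r)\le\delta^{-\varepsilon}r^\kappa\tag{5}$$
*for all $g\in G$, all $r\ge\delta$ and all proper closed connected $G'$. Then $\|\pi(\xi)\Pi_R\|\le R^{-c_1}$.*

*Proof.* Put $\xi_{l+1}=\xi_l*\xi_l$. Each $\xi_l$ is symmetric and satisfies (5). Let $\beta_\delta$ be the normalized indicator of $U_\delta$, and write $\|\xi_l\|_\delta=\|\xi_l*\beta_\delta\|_{L^2(G)}$.

We claim that, for small $\varepsilon$ and as long as $\xi_l$ is supported in $U_1$,
$$\|\xi_{l+1}\|_\delta\le\max(\delta^{-1/12},\ \delta^\varepsilon\|\xi_l\|_\delta).$$
Suppose not. Apply dyadic decomposition and Tao's Balog–Szemerédi–Gowers theorem [T1, Theorem 6.10], exactly as in the proof of [BdS, Lemma 2.5]. That step needs only bounded support. It yields $A\subset U$ with
$$\mathcal N(AAA,\delta)\le\delta^{-O(\varepsilon)}\mathcal N(A,\delta),\qquad\mathcal N(A,\delta)\le\delta^{-6+1/6-O(\varepsilon)},\qquad\xi_{l+1}(A)\ge\delta^{O(\varepsilon)}.$$
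The last inequality and (5), applied to the trivial subgroup and to the two factors, give the second hypothesis of the product theorem. Applied with $r=\delta^{\varepsilon_0}$, they give the third. For small $\varepsilon$ this is a contradiction, which proves the claim.

Since $\|\xi_0\|_\delta\ll\delta^{-3}$, we obtain $\|\xi_l\|_\delta\le\delta^{-1/12}$ for $l=\lceil4/\varepsilon\rceil$, provided $r_0=2^{-l-1}$.

Now let $F$ be a unit vector in the range of $\Pi_R$. We show that
$$\int_{U_2}|\langle\pi(g)F,F\rangle|^2dg\ll R^{-2/3}.\tag{6}$$
In Cartan coordinates, integration over the two rotation variables reduces this to the same bound for matrix coefficients of diagonal elements between two Fourier modes. These coefficients factor over the two circles, and each factor is at most $1$ in modulus. A factor has the form
$$\int\phi_t'(x)^{1/2}e^{2\pi i(n\phi_t(x)-\tilde nx)}dx,\qquad \phi_t'(x)=(\cosh t+\sinh t\cos2\pi x)^{-1}.$$
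For bounded $t>0$ we have $|\phi_t''|+|\phi_t'''|\gg t$. By van der Corput's lemma the integral is $O((t|n|)^{-1/3})$. One of the two factors has $|n|\ge R$. Squaring and integrating against $\sinh t\,dt$ proves (6).

By the spectral theorem, Cauchy–Schwarz and (6),
$$\|\pi(\xi)F\|^{2^{l+1}}\le\langle\pi(\xi_l)F,F\rangle\le|\langle\pi(\xi_l*\beta_\delta)F,F\rangle|+O(\delta R)\ll\delta^{-1/12}R^{-1/3}=R^{-1/6}.$$
This proves the lemma. ∎

*Proof of Proposition 4.* First suppose that all the $g\gamma h$ lie in one ball of radius $1/2$. We show that
$$\|\pi(\theta)\|_{\rm ess}\le N^{-c_0},\qquad c_0=c_0(a)>0.\tag{7}$$
Conjugate the embedding of $\Gamma$ by $h$. Then $\eta=\check\theta*\theta$ is supported in $U_1$.

Virtually free groups satisfy Haagerup's inequality [Jo]. So the norm of $\theta$ in the regular representation is $\ll N^{Cc}\|\theta\|_{\ell^2}\le N^{Cc-a/2}$. For small $c$, the norm of $\eta$ there is at most $N^{-a/2}$. Cyclic groups are amenable, so $\eta^j$ gives mass at most $N^{-aj/2}$ to each coset of a cyclic subgroup.

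Let $W=U_1\cap uG'U_r$, with $G'$ proper, closed and connected. Take any $\gamma_0\in\Gamma$, and let $\gamma,\tilde\gamma\in\operatorname{supp}\eta^j\cap\gamma_0^{-1}W$. Then $\gamma^{-1}\tilde\gamma$ lies in $U_2$, is within $O(r)$ of $G'$, and has norm at most $N^{4j}$.

If $r\le N^{-40j}$, Lemma 3 shows that all these quotients commute. Abelian Fuchsian groups are cyclic, so $\eta^j(\gamma_0^{-1}W)\le N^{-aj/2}$. Writing $\eta^{2k}=\eta^{2k-j}*\eta^j$ with the largest admissible $j$ gives
$$\eta^{2k}(W)\le N^ar^{a/80}\qquad(r\ge N^{-80k}).\tag{8}$$

Fix $N$, let $R$ be large, and put $k=\lceil\log R/(40\log N)\rceil$. Split $\eta^k$ into $e^{O_a(k)}$ pieces $\xi$, each supported in a ball of radius $r_0$. Since $\check\xi*\xi\le\eta^{2k}$, (8) gives (5) with $\kappa=a/80$. Hence
$$\|\pi(\eta)^k\Pi_R\|\le e^{O_a(k)}R^{-c_1}.$$

Let $\mathsf E$ be the spectral projection of the positive operator $\pi(\eta)$ onto $[N^{-c_1},1]$. For $N$ large,
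$$\|\mathsf E\Pi_R\|\le N^{c_1k}e^{O_a(k)}R^{-c_1}\ll_NR^{-c_1/2}.$$
This is summable over dyadic $R$, so $\mathsf E$ is compact. This proves (7), with $c_0=c_1/2$.

In general, split $\theta$ into $N^{6b+O(c)}$ pieces, on each of which $g\gamma h$ stays in a ball $uU_{N^{-b}}$ with $|u|\le N^c$. For $w\in U_{N^{-b}}$ we have $\|w_*-\pi(w)\|\ll N^{-b}$. By (1) and (7), the essential norm in the proposition is
$$\ll N^{2c}\big(N^{6b+O(c)-c_0}+N^{-b}\big).$$
Take $b=c_0/7$, and then $c$ small. ∎

## 4. The stationary density

Let $Pf=\sum_\gamma\mu(\gamma)\gamma_*f$. This operator has norm $1$ on $L^1(X)$. By (1)–(3), it is bounded on $L^{p_0}(X)$ for some $p_0>1$.

**Theorem 6.** *For some $p>1$, the functions $P^n1$ converge exponentially fast in $L^p(X)$ to a probability density $\rho$ with $P\rho=\rho$.*

*Proof.* **Typical elements.** By (LD) and (3), a set of $\mu^m$-measure $1-o(1)$ consists of elements with
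$$\|\gamma_j\|^2=e^{m\chi_j+o(m)}\quad(j=1,2,3),\qquad \ell(\gamma)\le m^C.$$
For the last condition, note that with probability $1-O(1/m)$ all $m$ increments have norm at most $m^{2/\kappa_0}$. Call these elements *typical*. Each has mass at most $e^{-m\chi_1+o(m)}$.

Write a typical $\gamma$ in Cartan form $kd\tilde k$, and assign it to the box $Q\in\mathcal D_m$ containing $z=k(\infty,\infty)$. Then $|g_Q^{-1}\gamma|\le e^{o(m)}$. Moreover,
$$\operatorname{dist}(\gamma_jy_j,z_j)\ll\|\gamma_j\|^{-1}\gamma_j'(y_j)^{1/2}.$$
We can therefore enlarge every $Q$ by a factor $e^{o(m)}$ to a box $Q^+$ so that:

1. each typical $\gamma$ maps at least half of $X$ into its box $Q^+$;
2. uniformly in $y$, with $\mu^m$-probability $1-o(1)$, the element $\gamma$ is typical and $\gamma y$ lies in its box $Q^+$.

Let $w_Q$ be the mass assigned to $Q$. Discard the boxes with $w_Q<|Q|/m$, losing mass at most $1/m$. For each remaining box, let $\theta_Q$ be the conditional law. Its atoms are at most $e^{-vm+o(m)}$. By Proposition 4 with $N=e^{m\chi_1}$, the operator
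$$V_Q=\sum_\gamma\theta_Q(\gamma)(g_Q^{-1}\gamma)_*$$
has essential norm at most $e^{-cm}$, with $c$ independent of $m$.

**An estimate in $L^p$.** Fix $A$ with $4e^{-2cA}<1/2$. Define $p=p(m)$ by $1/p'=A/m$, and put $b(m)=\|P^m1\|_{p(m)}$. Interpolation between $L^1$ and $L^{p_0}$ gives $1\le b(m)\ll1$.

Let $\Phi$ be a Fejér operator of sufficiently high degree. For every remaining $Q$, the operator $V_Q(I-\Phi)$ has norm at most $2e^{-cm}$ on $L^2$ and at most $2$ on $L^1$. By Riesz–Thorin, its norm on $L^p$ is at most $2e^{-2cA}$.

Write $P^m=P_1+P_2$, where
$$P_1=\sum_Qw_Q1_{Q^+}(g_Q)_*V_Q.$$
Then $0\le P_2\le P^m$, and $\|P_2\|_{L^1\to L^1}=o(1)$ by property 2. Interpolation with $L^{p_0}$ gives $\|P_2\|_{L^p\to L^p}=o(1)$.

The boxes $Q^+$ overlap with multiplicity $e^{o(m)}$, and $(e^{o(m)})^{1/p'}=1+o(1)$. By Hölder's inequality and (1),
$$\|P_1(I-\Phi)\|_{L^p\to L^p}\le(2+o(1))e^{-2cA}\Big(\sum_Qw_Q^p|Q|^{1-p}\Big)^{1/p}.$$

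Let $f_Q=w_Q(g_Q)_*V_Q1$. Then $\sum f_Q\le P^m1$, and $\int_{Q^+}f_Q\ge w_Q/2$ by property 1. Thus
$$b(m)^p\ge\sum_Q\int f_Q^p\ge\sum_Q(w_Q/2)^p|Q^+|^{1-p}.$$
Combining these bounds gives, for large $m$,
$$\|P^m(I-\Phi)\|_{L^p\to L^p}\le b(m)/2.\tag{9}$$

**Conclusion.** Choose a large $m$ with $b(m)<2\limsup_nb(n)$. Let $r$ be the spectral radius of $P$ on $L^{p(m)}$. For $n\ge m$, Hölder's inequality gives $b(n)\le\|P^n1\|_{p(m)}^{m/n}$. Hence $\limsup b(n)\le r^m$.

Since $\Phi$ has finite rank, (9) shows that the essential spectral radius of $P$ is smaller than $r$. So $P$ has an eigenvalue of modulus $r$. As $P$ contracts $L^1$ and preserves integrals, $r=1$, and eigenvalues of modulus $1$ have no nontrivial Jordan blocks.

By the choice of $\mu$, the operator $2P-I$ also contracts $L^1$. So $1$ is the only eigenvalue of modulus $1$. Therefore $P^n$ converges exponentially fast to a projection. ∎

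## 5. Every orbit has full growth exponent

**Proposition 7.** *Every orbit $E\subset\mathcal P$ satisfies*
$$\limsup_{B\to\infty}\frac{\log\#E(B)}{\log B}=2.$$

We construct a large tree of points in $E$ whose heights grow slowly.

**Lemma 8.** *The monoid $\Gamma^+$ is dense in $G$. Each $g\in G$ is within distance $1$ of some $\gamma\in\Gamma^+$ with $\ell(\gamma)\ll1+\log|g|$.*

*Proof.* There are at least $e^{m\chi_1-o(m)}$ typical elements. Their unit neighbourhoods lie in a region of $G$ of volume $e^{m(\chi_2+\chi_3)+o(m)}$. So $\Gamma$ is not discrete in $G$.

Let $G'$ be the identity component of its closure. Then $\Gamma\cap G'$ is infinite and normal in $\Gamma$. If $G'\ne G$, Lemma 3 makes it abelian, which is impossible in a nonelementary Fuchsian group. Thus $\Gamma$ is dense.

The four closed sets $S^i\overline{\Gamma^+}S^j$ cover $G$. Hence one of them has interior points arbitrarily near a generic rotation. Since $S$ is a rotation, $\overline{\Gamma^+}$ contains an open set of elements elliptic in both factors. It therefore has an interior point of finite order. Being a semigroup, it contains a neighbourhood of $1$, and so equals $G$.

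For the last assertion, choose a finite subset of $\Gamma^+$ that is $1$-dense in $U_2$, and follow a geodesic from $1$ to $g$ in unit steps. ∎

For the rest of this section, $c$ and $C$ are independent of the parameters $\eta$ and $m$.

**Lemma 9.** *Let $\eta>0$ be small, let $m$ be large in terms of $\eta$, and put $M=\lceil e^{(v-\eta)m}\rceil$. For each $Q\in\mathcal D_m$ there is a set $\mathcal A_Q\subset\Gamma^+$ of $M$ words, none a prefix of another, such that*
$$\|\gamma\|\le e^{Cm},\qquad|\gamma^{-1}g_{y,m}|\le C\qquad(\gamma\in\mathcal A_Q,\ y\in Q).$$
*Outside a family of "bad" boxes of total area at most $\eta$, we also have $\|\gamma\|^2\le e^{(\chi_1+\eta)m}$.*

*Proof.* Call $y\in X$ *rich* if there are at least $e^{vm-o(m)}$ words $\gamma\in\Gamma^+$ with
$$\|\gamma\|^2\le e^{m\chi_1+o(m)},\qquad\ell(\gamma)\le e^{o(m)},\qquad|\gamma^{-1}g_{y,m}|\le e^{o(m)}.$$
The $o(m)$ terms are uniform in $y$, and will be enlarged once below.

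One of the four classes $S^i\Gamma^+S^j$ contains typical elements of total mass at least $1/5$. Consider the boxes $Q$ to which these elements assign mass at least $|Q|/10$. Such boxes receive total mass at least $1/10$. So the union $A$ of their enlargements satisfies $\int_AP^m1\ge1/20$.

By Theorem 6, $|A|\ge\kappa$ for a constant $\kappa>0$. Removing the outer factors $S^i,S^j$ shows that every point of $S^iA$ is rich.

Next we find a finite set $\mathcal F\subset\Gamma^+$ such that $|\mathcal FA|\ge1-\eta$ for *every* measurable $A$ with $|A|\ge\kappa$. Take a rich point $y$ at an auxiliary large scale $m_0$, and put $g=g_{y,m_0}$. Let $V$ be the average of $(g^{-1}\gamma)_*$ over its words. By Proposition 4, $\|V\|_{\rm ess}<\varepsilon$, where $\varepsilon$ is as small as we please. So all the functions $V1_A$ lie within $\varepsilon$ of one compact subset of $L^2(X)$.

Averaging over all rotations sends $f$ to $\int f$. Since $\Gamma^+g$ is dense, we can approximate this averaging, uniformly on the compact set, by a finite average $\tilde V$ of operators $(hg)_*$ with $h\in\Gamma^+$ and $\|\tilde V\|\le2$. Then
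$$\big\|\tilde VV1_A-|A|\big\|_2\ll\varepsilon.$$
Let $\mathcal F$ be the set of products $h\gamma$ that occur. The function $\tilde VV1_A$ vanishes outside $\mathcal FA$. So $|X\setminus\mathcal FA|\ll\varepsilon^2/\kappa^2$, as required.

By (4), images of rich points under the fixed set $\mathcal F$ are rich, after enlarging the $o(m)$ terms. So rich points have measure at least $1-\eta$. Call $Q$ bad if it contains no rich point.

If $Q$ contains a rich point, choose $M$ of its words with a common length. If $Q$ is bad, choose any $M$ words with a common length $O(m)$. Multiply each chosen word $w$ on the right by the approximation to $w^{-1}g_Q$ from Lemma 8. The added length is $o(m)$ in the first case and $O(m)$ in the second. The resulting sets have all the stated properties. ∎

Fix $x\in E$ and put $y_0=(x_2,x_3)$. Define a Markov chain on $X$ as follows. If $y_k\in Q\in\mathcal D_m$, choose $\gamma^{(k+1)}$ uniformly in $\mathcal A_Q$, and set $y_{k+1}=(\gamma^{(k+1)})^{-1}y_k$.

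From any starting point $y$, the $M^L$ paths of length $L$ have distinct products $\gamma=\gamma^{(1)}\cdots\gamma^{(L)}$, by the prefix condition. By (4), these products satisfy
$$|\gamma^{-1}g_{y,Lm}|\le C^L.\tag{10}$$

We must show that the chain rarely visits bad boxes. Write $\operatorname{Ent}$ for Shannon entropy, and define the entropy deficit
$$\Delta_k(s)=\log\#\mathcal D_{sm}-\operatorname{Ent}(y_k;\mathcal D_{sm}).$$
Then $0\le\Delta_k(s)\le Cms$. Choose a sequence $n\to\infty$ along which
$$D(s)=\lim\frac1n\sum_{k<n}\Delta_k(s)$$
exists for every integer $s\geq1$.

**Lemma 10.** $D(1)\le C$.

*Proof.* Fix integers $s>L\ge1$ and a box $Q\in\mathcal D_{Lm}$.

**A dominating operator.** Let $\mathcal S_Q$ be the set of products of paths of length $L$ starting anywhere in $Q$. By (10), a product $\gamma$ of $l$ steps satisfies $\|\gamma_j\|^2\le C^le^{lm\chi_j}$ for $j=2,3$.

We can therefore cut $Q$ into $C^L$ smaller boxes so that the image of each, after any $l<L$ steps, meets at most four boxes of $\mathcal D_m$. It follows that $\#\mathcal S_Q\le C^LM^L$. Put
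$$V=M^{-L}\sum_{\gamma\in\mathcal S_Q}(\gamma^{-1}g_Q)_*.$$
By (1) and (10), $\|V\|\le C^L$.

Normalize the measure defining $V$ and apply Proposition 4 with $N=e^{CmL}$. The atoms are at most $e^{-vmL/2}$, so the exponent $a$ is independent of $m$ and $\eta$. For large $m$, the bound (10) is at most $N^c$. The word lengths are $O_m(L)$. Thus
$$\|V\|_{\rm ess}\le C^Le^{-cmL}\qquad(L\ge L_0(m)).$$
A compact operator has small norm on functions supported on sets of sufficiently small measure. So on such functions $V$ itself has norm at most $C^Le^{-cmL}$.

**Discretization.** Condition on $y_k\in Q$. Let $I$ range over the $n_Q$ cells of $\mathcal D_{sm}$ inside $Q$, and let $J$ range over $\mathcal D_{(s-L)m}$. The two families have comparable cardinalities. Let
$$\mathsf M(I,J)=\Pr(y_{k+L}\in J\mid y_k\in I).$$
If $I$ has probability zero, start the chain at any point of $I$.

For a vector $\mathbf p=(p_I)\ge0$, put $f=(g_Q^{-1})_*\sum_Ip_I1_I/|I|$. Then $\|f\|_2^2\asymp n_Q\|\mathbf p\|_2^2$.

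If $\gamma\in\mathcal S_Q$ and $\gamma^{-1}I$ meets $J$, then $\gamma^{-1}I$ lies in the box $J^+$ obtained by enlarging $J$ by a factor $C^L$. Hence $(\mathbf p\mathsf M)_J\le\int_{J^+}Vf$. Cauchy–Schwarz now gives
$$\|\mathbf p\mathsf M\|_2\le C^L\|\mathbf p\|_2.$$
If $L\ge L_0$, the factor improves to $C^Le^{-cmL}$ for vectors supported on at most $\tau n_Q$ cells. Here $\tau>0$ depends on $m$ and $L$, but not on $s$ or $k$.

**Entropy gain.** If a stochastic matrix has $\ell^2$-norm at most $\sigma$, then its $\ell^p$-norm is at most $\sigma^{2/p'}$ for $1\le p\le2$. Differentiating at $p=1$ shows that it increases the entropy of a probability vector by at least $-2\log\sigma$.

Let $\mathbf p$ be the conditional law of the cell of $y_k$, and put $\Delta_Q=\log n_Q-\operatorname{Ent}(\mathbf p)$. At most $\tau n_Q$ cells have $p_I>1/(\tau n_Q)$. Their total mass $w$ satisfies
$$\Delta_Q\le w\log n_Q+\log(1/\tau).$$
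Split $\mathbf p$ into these cells and the others. Concavity of entropy gives, for $L\ge L_0$,
$$\operatorname{Ent}(\mathbf p\mathsf M)\ge\operatorname{Ent}(\mathbf p)-CL+2cmLw.$$
For every $L\geq1$, the same bound holds without the last term.

Now average over $Q$. By the chain rule, the mean of $\Delta_Q$ is $\Delta_k(s)-\Delta_k(L)$. Use concavity again and $\log n_Q\le Cms$, and then average over $k$. For $L\ge L_0$ we get
$$D(s)-D(s-L)\ge D(L)-CL+cL\,\frac{D(s)}s-O_{m,L}(1/s).\tag{11}$$
For $L=1$ we get
$$D(s)-D(s-1)\ge D(1)-C.\tag{12}$$

Let $\beta=\liminf D(s)/s$, which is finite. Summing (11) along progressions of difference $L$ gives
$$\beta\ge D(L)/L-C+c\beta.$$
Letting $L\to\infty$ gives $\beta\le C/c$. Summing (12) gives $D(1)\le\beta+C$. ∎

*Proof of Proposition 7.* The bad boxes have total area at most $\eta$. So
$$\Pr(y_k\text{ lies in a bad box})\le\frac{\Delta_k(1)+\log2}{\log(1/\eta)}.$$
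Put $\eta_1=C/\log(1/\eta)$. By Lemma 10 and Markov's inequality, for arbitrarily large $n$, at least half of the $M^n$ paths have at most $\eta_1n$ bad steps. Their products satisfy $\|\gamma\|^2\le e^{nm(\chi_1+\eta+C\eta_1)}$.

By (10), $(\gamma_j^{-1})'(x_j)\ge C^{-n}e^{nm\chi_j}$ for $j=2,3$. Therefore
$$H(\gamma^{-1}x)^2=H(x)^2\prod_{j=1}^3\frac1{(\gamma_j^{-1})'(x_j)}\le H(x)^2e^{nm(v+\eta+C\eta_1+C/m)}.$$

The stabilizer of $x$ is cyclic, hence undistorted in the virtually free group $\Gamma$. The products have length $O_m(n)$. So each point $\gamma^{-1}x$ arises from only $O_{m,x}(n)$ of them. We obtain $\gg_{m,x} e^{nm(v-\eta)}/n$ distinct points of $E$ obeying this height bound. Taking $\eta$ small and then $m$ large proves the proposition. ∎

## 6. Conservation of flux and proof of Theorem 1

Let $Y=\mathbb P^1\times X\times\mathbb R$, with Lebesgue measure and coordinates $(x,t)=(x_1,y,t)$. Put $J(\gamma,x)=\prod_{j=1}^3\gamma_j'(x_j)$. Let $\Gamma$ act on $Y$ by
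$$\gamma(x,t)=(\gamma x,\ t-\log J(\gamma,x)).$$
The embedding of $\mathcal P$ given by $x\mapsto(x_1,x_2,x_3,2\log H(x))$ is equivariant.

For a $\Gamma$-invariant set $E\subset\mathcal P$, define
$$\omega_E=\sum_{x\in E}H(x)^{-2}\delta_x,\qquad\omega_j=\omega_E(\{j\le t<j+1\}).$$
Let $\gamma_*$ also denote push-forward of densities on $Y$. For compactly supported $\Phi$,
$$\omega_E(\gamma_*\Phi)=\omega_E(\Phi).\tag{13}$$
The estimates (14)–(19) below are uniform in $E$.

### Smoothing the rational points

Cut the slab $j\le t<j+1$, for $j\geq0$, into cubes of side $r=\lceil e^{j/6}\rceil^{-1}$. Each cube contains $O(e^jr^4)$ points of $\mathcal P$.

To see this, use Dirichlet's unit theorem to choose representatives with $\|\mathbf x_1\|\asymp\|\mathbf x_2\|\asymp\|\mathbf x_3\|\asymp e^{j/6}$. They lie in one of two fixed lattices in $\mathbb R^6$. Their three arguments and the logarithm of the product of their norms are confined to intervals of length $O(r)$. A unit displacement changes these four quantities by $O(r)$. So the unit neighbourhood of this region has volume $O(e^jr^4)$.

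Spread the $\omega_E$-mass of each cube uniformly over that cube. This gives a function $u$ on $Y$ with $0\le u\le C$, whose integral over the $j$th slab is $\omega_j$. For compactly supported Lipschitz $\Psi$ vanishing on $t<s$,
$$|\langle u,\Psi\rangle-\omega_E(\Psi)|\ll e^{-s/6}\operatorname{Lip}(\Psi).\tag{14}$$

### The lifted operator

Define $\widehat P\Phi=\sum_\gamma\mu(\gamma)\gamma_*(\gamma_1'\Phi)$. By (3), this is a contraction of $L^1(Y)$. With $\Lambda=-\log J(\gamma^{-1},x)$,
$$\widehat P^n\big(f(y)\varphi(t)\big)=\sum_\gamma\mu^n(\gamma)\,(\gamma_*f)(y)\,\varphi(t+\Lambda).\tag{15}$$

Let $f$ be a probability density. Under the measure $\mu^n(\gamma)(\gamma_*f)(y)\,dx_1dy$, the variables $\gamma$, $x_1$ and $\gamma^{-1}y$ are independent. Also $|\Lambda|\le6\log\|\gamma\|$. So (LD) and Cauchy–Schwarz give, for each $\varepsilon>0$,
$$\mathbb E\big[(n+|\Lambda|)\,1_{|\Lambda-vn|>\varepsilon n}\big]\ll e^{-cn}.\tag{16}$$

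Call $\Phi\in L^1(Y)$ *regular* if, for some $c>0$ and all $L\ge2$, there is $\Phi_L$ such that:

- $\Phi_L$ is supported in $|t|\le\log L$;
- its supremum norm and Lipschitz constant are at most $L$;
- $\|\Phi-\Phi_L\|_1\ll L^{-c}$.

Write $\Phi^s(x,t)=\Phi(x,t-s)$.

**Lemma 11.** *If $\Phi$ is regular, there is $c>0$ such that*
$$|\langle u,\widehat P^n\Phi^s-\Phi^s\rangle|\ll e^{-cs}\qquad(0\le n\le cs).$$

*Proof.* Let $L=e^{\varepsilon s}$ and $n\le\varepsilon s$. Replacing $\Phi$ by $\Phi_L$ costs $O(L^{-c})$. By (3),
$$\widehat P^n\Phi_L^s-\Phi_L^s=\sum_\gamma\mu^n(\gamma)\Psi_\gamma\quad\text{a.e.},\qquad\Psi_\gamma=\gamma_*(\gamma_1'\Phi^s_L)-\gamma_1'\Phi^s_L.$$
The terms with $\|\gamma\|>L^b$ have total $L^1$-norm $\ll L^2C^nL^{-b\kappa_0}$. This is $O(1/L)$ for a large constant $b$ independent of $\varepsilon$.

For the remaining terms, $\omega_E(\Psi_\gamma)=0$ by (13), and $\operatorname{Lip}(\Psi_\gamma)\le L^{O(b)}$. If $\varepsilon$ is small, they are supported in $t\ge s/2$, and (14) finishes the proof. ∎

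### The flux

Let $\psi(t)$ equal $1$ for $t\le0$, equal $0$ for $t\ge1$, and be linear in between. Since $P\rho=\rho$,
$$W_n:=\rho\psi-\widehat P^n(\rho\psi)=\sum_\gamma\mu^n(\gamma)(\gamma_*\rho)(y)\big(\psi(t)-\psi(t+\Lambda)\big).$$

Truncate $P^n1$ to the terms with $\|\gamma\|\le e^{Cn}$. By Theorem 6, this approximates $\rho$ in $L^1$ within $O(e^{-cn})$ by a function of Lipschitz norm $e^{O(n)}$. Hence $\rho(\psi^1-\psi)$ is regular.

The function $W_1$ is also regular. Indeed, discard the terms with $\|\gamma\|>L^\varepsilon$ and approximate $\rho$ in the others, using $\int|\psi(t)-\psi(t+\Lambda)|dt\le6\log\|\gamma\|$. Indicators of bounded $t$-intervals are regular as well.

For integers $s\geq1$, define the flux $F(s)=\langle u,W_1^s\rangle$. We have
$$W_1^{s+1}-W_1^s=(I-\widehat P)\big(\rho(\psi^{s+1}-\psi^s)\big),\qquad W_n=\sum_{l<n}\widehat P^lW_1.$$
By Lemma 11, $F(s)$ converges exponentially fast to a limit $F_E$, and
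$$\langle u,W_n^s\rangle=nF_E+O(e^{-cs})\qquad(1\le n\le cs).\tag{17}$$

Regularity of $W_1$ bounds the flux by the mass: for all $L\geq2$,
$$|F_E|\ll L\sum_{|j-s|\le1+\log L}\omega_j+L^{-c}+e^{-cs}.\tag{18}$$

Conversely, (15), (16) and Theorem 6 give
$$\widehat P^n1_{[-1,0)}\ \le\ \rho\,1_{[-2vn,0]}\ \le\ W_{3n},$$
each inequality up to an error of $L^1$-norm $O(e^{-cn})$. The first uses that typically $0\le\Lambda\le2vn-1$ after $n$ steps. The second uses that typically $\Lambda\ge2vn+1$ after $3n$ steps.

Translate by $s$ and pair with $u\geq0$. Lemma 11 and (17) give
$$\omega_{s-1}\le3nF_E+O(e^{-cn})\qquad(1\le n\le cs).\tag{19}$$

*Proof of Theorem 1(a).* Let $E$ be an orbit. If $F_E\le0$, then (19) with $n=\lfloor cs\rfloor$ gives $\omega_s\ll e^{-cs}$. Hence $\#E(B)\ll B^{2-c}$, contradicting Proposition 7. So $F_E>0$.

Fix $L$ large in (18). Then $\sum_{|j-s|\le1+\log L}\omega_j\gg_E1$ for all large $s$. Taking $s=2\log B-O_E(1)$ gives $\#E(B)\gg_EB^2$. ∎

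*Proof of Theorem 1(b).* We may assume $B_0$ is large. Let $E$ be the union of the orbits on which $H\ge B_0$, and put $s_0=2\log B_0$. Then $\omega_j=0$ for $j\le s_0-1$.

Apply (18) with $s=\lfloor s_0/2\rfloor$ and $L=e^{s_0/4}$. This gives $|F_E|\ll e^{-cs_0}$. Now (19), with $n=\lfloor cs_0\rfloor$, gives $\omega_j\ll B_0^{-c}$ for every $j$. Therefore
$$\#E(B)\le\sum_{j\le2\log B}e^{j+1}\omega_j\ll B^2B_0^{-c}.\qquad∎$$

*Proof of Theorem 1(c).* Put $\varphi_n=1_{[-\lfloor vn\rfloor,0)}$ and $k=\lfloor\sqrt n\rfloor$. By (15), (16) and Theorem 6, both $W_n$ and $\widehat P^k\varphi_n$ are within $o(n)$ of $\rho\varphi_n$ in $L^1$. Lemma 11 and (17) give
$$\limsup_{s\to\infty}\Big|\sum_{s-\lfloor vn\rfloor\le j<s}\omega_j-nF_E\Big|=o(n).$$
So the Cesàro means of $\omega_j$ tend to $F_E/v$.

Every invariant set $E$ therefore has logarithmic density $F_E/F_{\mathcal P}$. This is positive for each orbit, by the proof of (a). Only finitely many orbits contain a point of height less than $B_0$. By (b), their densities sum to $1-O(B_0^{-c})$. Let $B_0\to\infty$. ∎
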